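\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\M}{\mathbf{M}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\conc}{{}^\frown}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Strong jump-traceability and initial segment complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise strong jump-traceability by the complexity of initial segments: a set $A$ is strongly jump-traceable if and only if $\KM(A\rest n)\le h(K(n))+O(1)$ for every computable order function $h$, where $\KM$ is a priori complexity. The same inequality, for all $A$-computable order functions, characterises the bases for Demuth randomness. We show that these bases, unlike the $K$-trivial and the strongly jump-traceable sets, are not inherently enumerable and do not form an ideal. Answering a question of Diamondstone, Greenberg and Turetsky, we show that every set computable from all superhigh Martin-L\"of random sets is strongly jump-traceable. The method also gives short proofs, without box promotion, of several of the main theorems about strong jump-traceability.
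\end{abstract}

\maketitle

\section{Introduction}

The theory of $K$-triviality rests on the agreement of two kinds of weakness. By definition, a set $A$ is $K$-trivial if its initial segments are no harder to describe than their lengths: $K(A\rest n)\le K(n)+O(1)$. By work of Nies and Hirschfeldt \cite{Nies05}, these are exactly the sets which, as oracles, are of no help in compressing strings or in detecting non-randomness. Each description makes some facts easy. Closure under join comes from the first, and downward closure in the Turing degrees from the second.

The attempt to describe $K$-triviality combinatorially produced a second ideal, which is defined by weakness as an oracle.

\begin{definition}
An \emph{order function} is a nondecreasing, unbounded function $h\colon\w\to\w$ with $h(0)>0$. An \emph{$h$-trace} for a partial function $\psi$ is a sequence of sets $\seq{T(x)}$ such that $|T(x)|\le h(x)$ for all $x$, and $\psi(x)\in T(x)$ whenever $\psi(x)$ is defined.
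\end{definition}

We do not require order functions to be computable, since the oracle which computes them will matter.

\begin{definition}[Figueira, Nies and Stephan \cite{FNS}]
A set $A$ is \emph{strongly jump-traceable} if for every computable order function $h$, every $A$-partial computable function has a uniformly c.e.\ $h$-trace.
\end{definition}

Cholak, Downey and Greenberg \cite{CDG} introduced the box-promotion method, and used it to show that the c.e.\ strongly jump-traceable sets are $K$-trivial and closed under join. Downey and Greenberg \cite{DG} extended the first result to all sets. On the c.e.\ sets, the class was then characterised by obedience to benign cost functions \cite{GN}, by computability from all superlow or all superhigh random sets \cite{GHN}, and by computability from a Demuth random set \cite{KN,GT}. Finally, Diamondstone, Greenberg and Turetsky \cite{DGT} showed that the class is \emph{inherently enumerable}: each of its members is computable from a c.e.\ member. See \cite{survey} for a survey and \cite{GNT} for recent work on the associated reducibility.

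All of these descriptions concern the use of $A$ as an oracle, the way $A$ can be approximated, or the sets which compute $A$. None corresponds to the definition of $K$-triviality. We supply one that does. Let $\M$ be a universal lower semicomputable continuous semimeasure, and let $\KM(\s)=-\log\M(\s)$ be \emph{a priori complexity}. Up to a multiplicative constant, $\M(\s)$ is the probability that a universal machine, reading random bits, prints a sequence which begins with $\s$. For this and other background see \cite{DH}.

\begin{definition}\label{def_tame}
A set $A$ is \emph{$B$-tame} if for every $B$-computable order function~$h$,
\[ \KM(A\rest n)\le h(K(n))+O(1). \]
It is \emph{tame} if it is $\emptyset$-tame.
\end{definition}

The complexities in this definition are not relativised. Only the order function is.

\begin{theorem}\label{thm_sjt}
A set is strongly jump-traceable if and only if it is tame.
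\end{theorem}

The proof is short, and it puts much of the earlier theory within easy reach. The three statements below are known \cite{CDG,DG,DGT,GT}, but our proofs use none of those papers' results.

\begin{corollary}\label{cor_known}
Let $A$ and $B$ be strongly jump-traceable. Then:
\begin{enumerate}
\item $A\oplus B$ is strongly jump-traceable;
\item $A$ is computable from a Demuth random set;
\item $A$ is $K$-trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\s\oplus\tau\mapsto\M(\s)\M(\tau)$ is a lower semicomputable semimeasure, so $\KM((A\oplus B)\rest n)\le\KM(A\rest n)+\KM(B\rest n)+O(1)$. This gives (1). By Proposition~\ref{prop_cover} below, $A$ is computable from a set which is Demuth random and is Martin-L\"of random relative to $A$. This gives (2), and it gives (3) because a set which is computable from a set random relative to it is $K$-trivial \cite{HNS}.
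\end{proof}

A set $A$ is a \emph{base for Demuth randomness} if it is computable from a set which is Demuth random relative to $A$. Nies \cite{Nies12} showed that there is a noncomputable c.e.\ base, and that every base is strongly jump-traceable. Greenberg and Turetsky \cite{GT} showed that the converse fails. This left the bases without a description, and \cite{DGT} turned instead to a partial relativisation of Demuth randomness. Tameness gives a description for the full relativisation.

\begin{theorem}\label{thm_base}
A set $A$ is a base for Demuth randomness if and only if it is $A$-tame.
\end{theorem}

So the two classes differ only in who may choose the order function. The structural consequences of this difference are drastic.

\begin{theorem}\label{thm_join}
There is a base for Demuth randomness $A$ such that for every noncomputable c.e.\ set $W$, the join $A\oplus W$ is not a base for Demuth randomness.
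\end{theorem}

\begin{corollary}
The bases for Demuth randomness are not closed under join. Some base is not computable from any c.e.\ base.
\end{corollary}

\begin{proof}
Let $A$ be given by Theorem~\ref{thm_join}. Joining $A$ with a noncomputable c.e.\ base \cite{Nies12} gives the first statement, and shows that $A$ is noncomputable. If $W\ge_T A$ is c.e., then $W$ is noncomputable and $W\equiv_T A\oplus W$, so $W$ is not a base.
\end{proof}

Thus the inherent enumerability of the $K$-trivial and of the strongly jump-traceable sets does not pass to the next natural class down.

Recall that $Z$ is \emph{superhigh} if $\emptyset''\le_{tt}Z'$. By \cite{GHN} and \cite{DGT}, every strongly jump-traceable set is computable from all superhigh Martin-L\"of random sets. The converse was proved in \cite{GHN} for c.e.\ sets, and a relativised version for $K$-trivial sets appears in \cite{GNT}. Whether it holds for all sets is asked in \cite{DGT}.

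\begin{theorem}\label{thm_superhigh}
Every set which is computable from all superhigh Martin-L\"of random sets is strongly jump-traceable.
\end{theorem}

Lastly, we determine which linear functions $h$ in Definition~\ref{def_tame} still force $K$-triviality.

\begin{theorem}\label{thm_threshold}
If $\KM(A\rest n)\le\alpha K(n)+O(1)$ for some $\alpha<1$, then $A$ is $K$-trivial. For $\alpha=1$ the inequality holds for a set which computes $\emptyset'$.
\end{theorem}

The second statement is known, even for monotone complexity; see \cite{Calhoun,DH}. Theorem~\ref{thm_threshold} falls short of a characterisation of $K$-triviality, and we do not have one in these terms. We also do not reprove the inherent enumerability theorem of \cite{DGT}.

Several of our arguments have ancestors. Testing all possible antichains on separate inputs is the idea behind the hypercubes of \cite{CDG,DGT}. Lemma~\ref{lem_necessary} is the argument of Nies \cite{Nies12}, read as a statement about $\M$. Lemma~\ref{lem_compute} is a static form of the Hirschfeldt--Miller argument for computing a set from a random set captured by a test, as developed in \cite{GN,BGKNT,GMNT}. The counting in Section~\ref{sec_threshold} resembles the hungry sets construction of \cite{HNS}.

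Theorem~\ref{thm_sjt} is proved in Section~\ref{sec_sjt}, Theorems~\ref{thm_base} and~\ref{thm_superhigh} in Section~\ref{sec_random}, Theorem~\ref{thm_join} in Section~\ref{sec_join}, and Theorem~\ref{thm_threshold} in Section~\ref{sec_threshold}.

\section{The strongly jump-traceable sets are the tame sets}\label{sec_sjt}

\subsection{More on tameness}

We use the following facts about $\M$. It is positive and does not increase along extensions. Its sum over an antichain is at most $1$. It dominates every lower semicomputable semimeasure up to a multiplicative constant. In particular, for each Turing functional $\Phi$, writing $\Phi^{-1}[\s]=\{X:\Phi(X)\succeq\s\}$ and $\lambda$ for Lebesgue measure, we have $\lambda(\Phi^{-1}[\s])=O(\M(\s))$. We fix a nondecreasing computable approximation $\seq{\M_s}$ of $\M$.

Fix a universal prefix-free machine, with the convention that a program halting at stage $s$ has length and output at most $s$. Let $b(r)$ be the maximum of $r$ and the halting stages of the programs of length at most $r$. Let $b_s(r)$ be defined in the same way from the programs which have halted by stage $s$. Then:
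\begin{itemize}
\item $b_s(r)$ is nondecreasing in both arguments, and $r\le b_s(r)\le\max\{r,s\}$;
\item as $s$ varies, $b_s(r)$ takes at most $2^{r+1}$ values, and $b_s(r)=b(r)$ for $s\ge b(r)$;
\item $K(b(r))\le r+O(1)$, and if $K(n)\le r$ then $n\le b(r)$.
\end{itemize}

\begin{lemma}\label{lem_forms}
The following are equivalent.
\begin{enumerate}
\item $A$ is $B$-tame.
\item There is $c$ such that $\KM(A\rest b(f(j)))\le cj+O(1)$ for every $B$-computable function $f$.
\item For every $B$-computable $f$ and every $\epsilon>0$, $\KM(A\rest b(f(j)))\le\epsilon j$ for almost all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). We may take $f$ to be strictly increasing. Let $h(r)=1+\min\{j:2f(j)\ge r\}$. For large $j$ we have $K(b(f(j)))\le 2f(j)$, so (2) holds with $c=1$.

Assume (2). Given $f$ and $\epsilon$, take an integer $d>c/\epsilon$ and apply (2) to $i\mapsto\max\{f(j):j<d(i+1)\}$. We get $\KM(A\rest b(f(j)))\le cj/d+O(1)$, and so (3).

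Assume (3). Given $h$, let $f(j)$ be the greatest $r$ with $h(r)\le j$, or $0$ if there is none. If $j=h(K(n))$ then $n\le b(f(j))$. So $\KM(A\rest n)\le h(K(n))$ for almost all $n$.
\end{proof}

A \emph{chain} is a set of pairwise comparable strings.

\begin{lemma}\label{lem_chains}
Suppose that $C_{j,k}$, for $j<\w$ and $k<2^{c(j+1)}$, are uniformly c.e.\ chains. Then every initial segment $\s$ of a string in $C_{j,k}$ satisfies $\KM(\s)\le(c+1)j+O(1)$.
\end{lemma}

\begin{proof}
For each $j$ and $k$, give weight $2^{-(c+1)(j+1)}$ to every initial segment of a string in $C_{j,k}$. The sum of these weights is a lower semicomputable semimeasure.
\end{proof}

\subsection{Discussion}

Suppose that $A$ is strongly jump-traceable. At level $j$ we are presented with a computably bounded number of lengths, one after the other. Tracing gives a few candidates for the initial segment of $A$ of each length. The difficulty is that the candidates for different lengths may lie on different branches, so that their total number is large. A second round of tracing removes this difficulty, because a single input can hold only a few incomparable strings.

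In \cite{DGT} the levels must then be merged into one approximation of $A$, and this is why lengths are promoted from one level to the next. A semimeasure can simply add up the contributions of the levels. So we can treat each level on its own.

\subsection{From traces to tameness}

\begin{proposition}
Every strongly jump-traceable set is tame.
\end{proposition}

\begin{proof}
Let $A$ be strongly jump-traceable and let $f$ be computable. We use the hypothesis twice in the following form. If the inputs of an $A$-partial computable function are divided into levels $j<\w$, each of which is a finite set given computably, then the function has a c.e.\ trace with at most $j+1$ values for each input of level $j$. To see this, list the inputs level by level.

Let $\ell_{j,0}<\ell_{j,1}<\cdots$ be the successive values of $b_s(f(j))$. For $i<2^{f(j)+1}$ let $\psi(j,i)=A\rest\ell_{j,i}$, if $\ell_{j,i}$ exists. Fix a c.e.\ trace $T$ for $\psi$ with $|T(j,i)|\le j+1$. A \emph{name} of level $j$ is a pair $(i,k)$ with $i<2^{f(j)+1}$ and $k\le j$. The \emph{candidate} with that name is the $k$th string enumerated into $T(j,i)$, counting from $0$, if there is one. So $A\rest b(f(j))$ is a candidate of level $j$.

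For every set $S$ of names of level $j$, let $\psi'(j,S)$ be the first candidate with a name in $S$ which is found to be an initial segment of $A$. This function is $A$-partial computable. Fix a c.e.\ trace $T'$ for it with $|T'(j,S)|\le j+1$.

Say that a candidate $\s$ of level $j$ is \emph{confirmed} if it has a name $a$ with the following property: for every set $S$ of names of level $j$ containing $a$, the set $T'(j,S)$ contains a candidate which has a name in $S$ and is comparable with $\s$. The confirmed candidates are c.e., uniformly in $j$.

Every candidate which is an initial segment of $A$ is confirmed. Indeed, if $S$ contains its name, then $\psi'(j,S)$ is defined and is an initial segment of $A$.

An antichain of confirmed candidates of level $j$ has at most $j+1$ elements. To see this, choose for each element of the antichain a name witnessing that it is confirmed, and let $S$ be the set of these names. The candidates with names in $S$ are pairwise incomparable, so each of them belongs to $T'(j,S)$.

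We now build chains of level $j$. When a confirmed candidate $\s$ appears, compare it with the longest strings of the chains built so far. If it is an initial segment of one of them, do nothing. If it properly extends one of them, add it to that chain. Otherwise start a new chain with $\s$. The longest strings remain pairwise incomparable, so there are at most $j+1$ chains. By Lemma~\ref{lem_chains}, $\KM(A\rest b(f(j)))\le 2j+O(1)$. By Lemma~\ref{lem_forms}, $A$ is tame.
\end{proof}

\subsection{From tameness to traces}

\begin{proposition}
Every tame set is strongly jump-traceable.
\end{proposition}

\begin{proof}
Let $A$ be tame, $\Psi$ a functional and $h$ a computable order function. Let $U_x$ be the set of minimal strings $\s$ such that $\Psi^\s(x)$ converges within $|\s|$ steps, and let
\[ U_{x,j}=\{\s\in U_x:\M(\s)>2^{-j}\}. \]
These sets are uniformly c.e. Since $U_x$ is an antichain, $|U_{x,j}|<2^j$. A string in $U_{x,j}$ is determined by $x$, $j$ and its place in the enumeration. So there is a computable function $f$ such that
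\begin{equation}\label{eq_use}
h(x)<2^{j+2}\ \text{ and }\ \s\in U_{x,j+2}\quad\Longrightarrow\quad K(|\s|)\le f(j).
\end{equation}
By Lemma~\ref{lem_forms}, there is $j_0$ such that $\M(A\rest b(f(j)))\ge 2^{-j}$ for all $j\ge j_0$.

For almost all $x$ there is $j(x)\ge j_0$ with $2^{j(x)+1}\le h(x)<2^{j(x)+2}$. Fix such an $x$, and suppose that $\Psi^A(x)$ converges. Let $\s$ be the initial segment of $A$ in $U_x$, and let $j\ge j(x)$ be least such that $\s\in U_{x,j+2}$. By \eqref{eq_use}, $|\s|\le b(f(j))$. Hence $\M(\s)\ge 2^{-j}$, and so $\s\in U_{x,j+1}$. The minimality of $j$ now gives $j=j(x)$.

So the set $\{\Psi^\s(x):\s\in U_{x,j(x)+1}\}$ contains $\Psi^A(x)$, and it has fewer than $h(x)$ elements. The finitely many remaining inputs are traced nonuniformly.
\end{proof}

This proves Theorem~\ref{thm_sjt}.

\section{Random sets which compute a tame set}\label{sec_random}

\subsection{Discussion}

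Take a random set, and overwrite it on a very sparse set $P$ of positions. If the positions are given by values of $b$, then any large number $n$ allows us to find those of them which are small compared with $n$, by running programs for $n$ steps. So relative to $n$, the new set $Z$ has a randomness deficiency of about the number of these positions. We will see that $Z$ computes $A$ once this deficiency exceeds $\KM(A\rest n)$. On the other hand, $Z$ still passes every test which is enumerated before many of the positions occur. Tameness says that there is room to meet both demands.

It is convenient to separate two uses of the oracle in a Demuth test. Let $B\le_T C$. A \emph{$(C,B)$-test} is a sequence $\seq{U_m}$ of $C$-c.e.\ open sets with $\lambda(U_m)\le 2^{-m}$, such that an index for $U_m$ is the limit of a $C$-computable approximation, whose number of changes is bounded by a $B$-computable function of $m$. A set \emph{passes} the test if it lies in only finitely many $U_m$. A set is Demuth random relative to $C$ if it passes all $(C,C)$-tests. A set which passes all $(C,\emptyset)$-tests is Demuth random, and is Martin-L\"of random relative to $C$.

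\subsection{Three lemmas}

\begin{lemma}\label{lem_necessary}
Suppose that $A,B\le_T C$, and that $A$ is computable from a set $Z$ which passes all $(C,B)$-tests. Then $A$ is $B$-tame.
\end{lemma}

\begin{proof}
Let $\Phi(Z)=A$, and let $f$ be $B$-computable. Let $U_m$ be the result of enumerating $\Phi^{-1}[A\rest b(f(m))]$ and stopping before the measure exceeds $2^{-m}$. Approximating $b(f(m))$ shows that $\seq{U_m}$ is a $(C,B)$-test. If the enumeration of $U_m$ is never stopped, then $Z\in U_m$. So for almost all $m$ we have $\lambda(\Phi^{-1}[A\rest b(f(m))])>2^{-m}$, whence $\KM(A\rest b(f(m)))\le m+O(1)$. Apply Lemma~\ref{lem_forms}.
\end{proof}

\begin{lemma}\label{lem_compute}
Let $\seq{V_\s}_{\s\in2^{<\w}}$ be uniformly c.e.\ open sets with $\lambda(V_\s)=O(\M(\s))$. If $Z$ is Martin-L\"of random relative to $A$, and $Z\in V_{A\rest n}$ for almost all $n$, then $A\le_T Z$.
\end{lemma}

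\begin{proof}
The strings $\s_n=(A\rest n)\conc(1-A(n))$ form an antichain. So $\sum_n\lambda(V_{\s_n})$ is finite, and $\seq{V_{\s_n}}$ is a Solovay test relative to $A$. Hence for almost all $n$, the bit $A(n)$ is the unique $i$ such that $Z\in V_{(A\rest n)\conc i}$. This allows $Z$ to compute $A$ by recursion, starting from a sufficiently long initial segment.
\end{proof}

For $P\subseteq\w$ and $Y\in2^\w$, let $\mu_{P,Y}$ be the distribution of the set which agrees with $Y$ on $P$ and whose other bits are given by fair coin tosses. If membership in $E\subseteq 2^\w$ depends only on the first $n$ bits, then
\begin{equation}\label{eq_density}
\mu_{P,Y}(E)\le 2^{|P\cap[0,n)|}\lambda(E).
\end{equation}

We enumerate each open set $U$ as an increasing union of sets $U[s]$, where membership in $U[s]$ depends only on the first $s$ bits. Given $k$, let $i$ be greatest such that $\lambda(U[s])\ge i2^{-k}$ for some $s$, and let $t_k(U)$ be the least such $s$. Then $t_k(U)$ is nondecreasing in $k$, and $\lambda(U\setminus U[t_k(U)])\le 2^{-k}$. We can find $t_k(U)$ from the enumeration of $U$, given $k$ and the number $i\le 2^k$.

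\begin{lemma}\label{lem_plant}
Let $U$ be open with $\lambda(U)\le 2^{-m}$. If $|P\cap[0,t_k(U))|\le k/2$ for all $k>m$, then $\mu_{P,Y}(U)\le 5\cdot2^{-m/2}$.
\end{lemma}

\begin{proof}
Write $t_k$ for $t_k(U)$. Given $s$, take $k>s$. Then $U[s]\subseteq U[t_k]$, since otherwise $t_k<s$ and the difference has measure at least $2^{-s}$. So $U$ is the union of the sets $E_m=U[t_{m+1}]$ and $E_k=U[t_{k+1}]\setminus U[t_k]$ for $k>m$. For each $k\ge m$, the set $E_k$ has measure at most $2^{-k}$ and depends on the first $t_{k+1}$ bits. By \eqref{eq_density},
\[ \mu_{P,Y}(U)\le\sum_{k\ge m}2^{(k+1)/2}2^{-k}\le 5\cdot2^{-m/2}.\qedhere \]
\end{proof}

\subsection{The bases for Demuth randomness}

Theorem~\ref{thm_base} follows from Lemma~\ref{lem_necessary} with $B=C=A$, together with the case $B=A$ of the next proposition. The case $B=\emptyset$ is the one used in Corollary~\ref{cor_known}.

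\begin{proposition}\label{prop_cover}
Let $B$ be either $\emptyset$ or $A$. If $A$ is $B$-tame, then $A$ is computable from a set which passes all $(A,B)$-tests.
\end{proposition}

\begin{proof}
Choose strictly increasing $B$-computable functions $f_0\le f_1\le\cdots$ such that every $B$-computable function is bounded everywhere by some $f_e$. We may assume that $f_e=\Phi_{a_e}^A$, where the use of the computation of $f_e(i)$ is at most $f_e(i)$. If $B=\emptyset$ no oracle is needed. If $B=A$ we increase each function in turn so that it bounds its own use.

By Lemma~\ref{lem_forms}, we can choose positive numbers $j_0<j_1<\cdots$ such that $j_e\ge a_e$, $j_{e+1}\ge 2j_e$, and
\begin{equation}\label{eq_mass}
\KM(A\rest b(f_e(i)))<(i-1)/4\qquad\text{for all }i\ge j_e.
\end{equation}
These choices need not be effective. Let $F(i)=f_e(i)$ for $j_e\le i<j_{e+1}$, so that $F$ is increasing. Using a pairing function with $\seq{i,x}\ge x$, let
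\[ p_i=\seq{i,b(F(i))}\qquad\text{and}\qquad P=\{p_i:i\ge j_0\}. \]
Let $\mu=\mu_{P,1^\w}$. We show that $\mu$-almost every set is as required.

\smallskip
\emph{Almost every set passes all $(A,B)$-tests.}
There are countably many tests, so fix one, $\seq{U_m}$. The number $t_k(U_m)$ is the value of a fixed $A$-partial computable function $\psi$ on an input $\seq{m,v,k,i}$. Here $v$ is the number of changes in the approximation to the index of $U_m$, and $i\le 2^k$. For $m<k$ these inputs are bounded by $f(k)$, for some nondecreasing $B$-computable function $f$.

By Theorem~\ref{thm_sjt}, $\psi$ has a c.e.\ trace bounded by $x\mapsto x+1$. Hence $K(\psi(x))=O(\log x)$, and so $\psi(x)\le b(x)$ for almost all $x$ in the domain of $\psi$. It follows that $t_k(U_m)\le b(f(k))$ for all large $k$ and all $m<k$.

Choose $e$ such that $f_e(i)\ge f(2i+1)$ for all $i$. If $k\ge 2j_e$ and $i\ge\lfloor k/2\rfloor$, then $p_i\ge b(f_e(i))\ge b(f(k))$. So for all large $k$, at most $k/2$ elements of $P$ lie below $b(f(k))$. By Lemma~\ref{lem_plant}, $\mu(U_m)\le5\cdot2^{-m/2}$ for almost all $m$. By the Borel--Cantelli lemma, $\mu$-almost every set passes the test.

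\smallskip
\emph{Every $Z\supseteq P$ which is Martin-L\"of random relative to $A$ computes $A$.}
We define sets $V_\s$ for Lemma~\ref{lem_compute}. Consider a number $j$ with $\M(\s)>2^{-j/4}$, and numbers $d,a,a'\le j$. For $j/2<i\le j$ let
\[ r_i=\begin{cases}\Phi_{a'}^\s(i)&\text{if }i<d,\\ \Phi_a^\s(i)&\text{if }i\ge d.\end{cases} \]
If all of these computations converge, enumerate into $V_\s$ the class of sets which contain all the numbers $\seq{i,b_{|\s|}(r_i)}$. There are at least $j/2$ such numbers. Therefore
\[ \lambda(V_\s)\le\sum_{j\,:\,2^{-j/4}<\M(\s)}(j+1)^3\,2^{-j/2}\le\M(\s)\sum_j(j+1)^3\,2^{-j/4}=O(\M(\s)). \]

Let $n$ be large, let $\s=A\rest n$, and let $j$ be greatest such that $b(F(j))\le n$. Since $n<b(F(j+1))$, condition \eqref{eq_mass} gives $\M(\s)>2^{-j/4}$. Let $e\ge1$ be such that $j_e\le j<j_{e+1}$, and consider $d=j_e$, $a=a_e$ and $a'=a_{e-1}$. These numbers are at most $j$. If $j/2<i\le j$, then $i>j_{e-1}$ and $F(i)\le b(F(i))\le n$. Hence $r_i=F(i)$ and $b_n(r_i)=b(F(i))$. So the numbers $\seq{i,b_n(r_i)}$ belong to $P$, and $Z\in V_{A\rest n}$. By Lemma~\ref{lem_compute}, $A\le_T Z$.
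\end{proof}

\subsection{Superhigh random sets}

If $A$ is not tame, then we can place the positions so sparsely that they are of no help in computing $A$, while they can still be approximated with a computably bounded number of changes.

\begin{proof}[Proof of Theorem~\ref{thm_superhigh}]
Suppose that $A$ is not strongly jump-traceable. By Theorem~\ref{thm_sjt} and Lemma~\ref{lem_forms}, there is an increasing computable function $f$ such that $\KM(A\rest b(f(m)))>m$ for infinitely many $m$. Let
\[ g(l)=f(2l)+7l,\qquad p_j=\seq{j,b(g(2j+1))},\qquad P=\{p_j:j<\w\}. \]
For every $l$, at most $l/2$ elements of $P$ lie below $b(g(l))$. Choose $Y$ with $Y(p_j)=\emptyset''(j)$ for all $j$, and let $\mu=\mu_{P,Y}$.

Every $Z$ which agrees with $Y$ on $P$ is superhigh. Indeed, $Z(\seq{j,b_s(g(2j+1))})$ is a $Z$-computable approximation to $\emptyset''(j)$ with a computably bounded number of changes. Its first value and its number of changes can be read from a computable list of queries to $Z'$.

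Let $\seq{U_m}$ be a universal Martin-L\"of test. For large $m$ and all $l>m$ we have $K(t_l(U_m))\le 2\log m+2l+O(1)\le g(l)$, and so $t_l(U_m)\le b(g(l))$. By Lemma~\ref{lem_plant}, $\mu$-almost every set is Martin-L\"of random.

It remains to show that $\mu\{Z:\Phi(Z)=A\}=0$ for each functional $\Phi$. Fix $c$ such that $\lambda(\Phi^{-1}[\s])\le 2^c\M(\s)$ for all $\s$. Let $m$ be large with $\KM(\s)>m$, where $\s=A\rest b(f(m))$. Let $k$ be the integer such that $2^{-k-1}<\M(\s)\le2^{-k}$, so $k\ge m$. Fewer than $2^{k+1}$ strings $\tau$ of length $|\s|$ have $\M(\tau)>2^{-k-1}$, and we can enumerate them. Therefore
\[ K(\s)\le f(m)+2k+O(1)\le f(k)+2k+O(1). \]
Let $U=\Phi^{-1}[\s]$, so that $\lambda(U)\le2^{-(k-c)}$. If $l>k-c$ then $k\le 2l$, since $k$ is large, and so
\[ K(t_l(U))\le K(\s)+2l+O(1)\le f(2l)+6l+O(1)\le g(l). \]
Thus $t_l(U)\le b(g(l))$, and Lemma~\ref{lem_plant} gives $\mu(U)\le5\cdot2^{-(k-c)/2}$. The set $U$ contains every $Z$ with $\Phi(Z)=A$, and $k$ can be made arbitrarily large.

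So $\mu$-almost every set is a superhigh Martin-L\"of random set which does not compute $A$.
\end{proof}

\section{A base with no c.e.\ base above it}\label{sec_join}

In this section we build a $\Delta^0_2$ set $A$ which is $A$-tame, but is not $W$-tame for any noncomputable c.e.\ set $W$. This proves Theorem~\ref{thm_join}. By Theorem~\ref{thm_base}, $A$ is a base. If $A\oplus W$ were a base, then Lemma~\ref{lem_necessary}, with $C=A\oplus W$ and $B=W$, would show that $A$ is $W$-tame.

\subsection{Discussion}

To make $A$ be $A$-tame, we ensure that whenever $f$ is $A$-computable, the approximation to $A\rest b(f(i))$ is changed at most $2^{O(i)}$ times. To defeat $W$, we want a number $x$ with $\M(A\rest(x+1))\le2^{-j-1}$. We get one by changing $A$ whenever the current initial segment receives more weight than that. This happens fewer than $2^{j+1}$ times, which is harmless for the levels $i>j$. To protect the levels $i\le j$, we must work above $b(t)$, where $t$ is a stage by which the relevant values $f(i)$ have appeared.

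The resulting $x$ is bounded by $b(3t)$. For this to show that $A$ is not $W$-tame, $W$ has to compute a bound on $t$ from $j$. So we wait for $W$ to change below $j$ after stage $t$. While we wait, other strategies may change $A$ and destroy the computations of $f(i)$. When $W$ changes, we undo their work and return $A$ to its state at stage $t$. Now $W$ has a record of the stage $t$, and $A$ has none. This is the step which a c.e.\ set could not imitate.

\subsection{Construction}

We write $A_s$ for the approximation at the beginning of stage $s$, with $A_0=\emptyset$. A number is \emph{large} if it exceeds the current stage and every number used so far.

Let $f_{e,s}(i)$ be the least $r$ with $i\le r\le s$ such that for all $i'\le i$, the computation $\Phi_e(A_s\rest r;i')$ halts within $r$ steps with value at most $r$. If there is no such $r$, it is undefined. Where defined, $f_{e,s}(i)$ is nondecreasing in $i$, and it keeps its value $r$ at any later stage at which $A\rest r$ is the same. Let
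\[ L_{e,s}(i)=b_s(f_{e,s}(i)), \]
so that $f_{e,s}(i)\le L_{e,s}(i)\le s$.

We use the tree $\{\infty,\fin\}^{<\w}$, with $\infty$ to the left of $\fin$. The outcome of a node of length $e$ is a guess as to whether $\Phi_e^A$ is total. For a node $\beta$, let $E(\beta)=\{e<|\beta|:\beta(e)=\infty\}$. We also assign a c.e.\ set to each level of the tree, so that every c.e.\ set is assigned to infinitely many levels. A node may have a \emph{threshold} $k$, and it may be carrying out an \emph{attack}, which has parameters $(j,t)$ and a \emph{follower} $x$. Initialising the node cancels all of these.

At stage $s$ the root is accessible. Suppose that $\beta$ is accessible, and let $W$ be the set assigned to its level. If $\beta$ has no threshold, it chooses a large one. Let $k$ be its threshold.

\smallskip
\noindent\textbf{1.} If $\beta$ is not attacking, it looks for a stage $t<s$ at which it was accessible with threshold $k$, and a number $j$ with $k\le j<t$, such that:
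\begin{itemize}
\item[(a)] $f_{e,t}(j)$ is defined for all $e\in E(\beta)$;
\item[(b)] $W_s\rest j\ne W_t\rest j$;
\item[(c)] $A_s\rest L_{e,s}(k)=A_t\rest L_{e,s}(k)$ for all $e\in E(\beta)$.
\end{itemize}
(By the rule for outcomes below, (a) implies that the lengths in (c) are defined.) If there is such a pair, then $\beta$ \emph{restores} $A$ by setting $A_{s+1}=A_t$. It begins an attack with parameters $(j,t)$, and chooses a large follower.

\smallskip
\noindent\textbf{2.} Suppose instead that $\beta$ was already attacking, with parameters $(j,t)$ and follower $x$. If $x<b_s(t)$, then $\beta$ chooses a new large follower. If $x\ge b_s(t)$ and $\M_s(A_s\rest(x+1))>2^{-j-1}$, then $\beta$ \emph{flips} the bit $A(x)$ and chooses a new large follower.

\smallskip
\noindent\textbf{3.} We say that $\beta$ \emph{acts} if it chooses a follower. In that case we initialise all proper extensions of $\beta$ and all nodes to the right of $\beta$, and end the stage. If $\beta$ does not act and $|\beta|=s$, we initialise all nodes to the right of $\beta$ and end the stage. Otherwise, let $e=|\beta|$. If $f_{e,s}$ is defined on more inputs than at every earlier stage at which $\beta\conc\infty$ was accessible, then $\beta\conc\infty$ is accessible next. If not, $\beta\conc\fin$ is.

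\subsection{Verification}

Suppose that a node is initialised at stage $s$. Afterwards it can change $A$ only by flipping a number larger than all those used by the end of stage $s$, or by restoring $A_t$ for some $t>s$. Induction on stages gives the following.
\begin{itemize}
\item[$(*)$] Let $n$ be $s$, or any number used by the end of stage $s$. As long as the only nodes which act after stage $s$ are nodes which were initialised at stage $s$, the string $A\rest(n+1)$ keeps the value it has at the end of stage $s$.
\end{itemize}
The same holds if we also allow flips of numbers greater than $n$ by other nodes.

Note that a threshold is chosen only once in the construction, and is used for at most one attack.

\begin{lemma}\label{lem_attack}
Consider an attack by $\beta$ with parameters $(j,t)$.
\begin{enumerate}
\item After the restoration, $A\rest t=A_t\rest t$ for as long as the attack lasts.
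\item The attack makes fewer than $2^{j+1}$ flips, and chooses at most $2^{t+2}$ followers.
\end{enumerate}
\end{lemma}

\begin{proof}
While the attack lasts, every other node which acts was initialised when $\beta$ last acted. Also, each follower of $\beta$ is larger than $t$ and than all earlier followers. So (1) follows from $(*)$. For the same reason, after $\beta$ flips $A(x)$, the string $A\rest(x+1)$ does not change again during the attack. Hence the strings $A_s\rest(x+1)$ which prompt the flips are pairwise incomparable. Each has weight more than $2^{-j-1}$, so there are fewer than $2^{j+1}\le 2^t$ flips. Every other replacement of the follower is due to an increase in $b_s(t)$, and there are fewer than $2^{t+1}$ of those.
\end{proof}

So a node acts finitely often between initialisations. By induction there is a \emph{true path}, the leftmost path all of whose nodes are accessible infinitely often. Each node on it is initialised finitely often and acts finitely often.

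\begin{lemma}\label{lem_injury}
Suppose that $\alpha\conc\infty$ lies on the true path, and let $e=|\alpha|$. For each $i$, consider the strings $A_s\rest L_{e,s}(i)$, where $s$ ranges over the stages after the last initialisation of $\alpha\conc\infty$ at which $\alpha\conc\infty$ is accessible and $f_{e,s}(i)$ is defined.
\begin{enumerate}
\item These strings are eventually constant.
\item They can be divided into at most $i2^i+1$ chains, which are c.e.\ uniformly in $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call these stages \emph{$i$-stages}. There are infinitely many, and after the first one, every stage at which $\alpha\conc\infty$ is accessible is an $i$-stage. Call an $i$-stage $s$ \emph{injurious} if $A_{s+1}\rest L_{e,s}(i)\ne A_s\rest L_{e,s}(i)$.

Let $s<s'$ be consecutive $i$-stages. Every node which acts strictly between them lies to the right of $\alpha\conc\infty$, and so was initialised at stage $s$. By $(*)$, $A_{s'}\rest s=A_{s+1}\rest s$. So if $s$ is not injurious, then $f_{e,s'}(i)=f_{e,s}(i)$ and $A_{s'}\rest L_{e,s'}(i)$ extends $A_s\rest L_{e,s}(i)$.

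The node $\beta$ which acts at an injurious stage $s$ extends $\alpha\conc\infty$, so $e\in E(\beta)$. Let $k$ be its threshold and $(j,t)$ the parameters of its attack. If $\beta$ restores $A$ at stage $s$, then $k<i$ by condition (c). If $\beta$ flips $A(x)$, then $j<i$. For if $i\le j$, then condition (a) and Lemma~\ref{lem_attack}(1) give $f_{e,s}(i)=f_{e,t}(i)\le t$, and so $L_{e,s}(i)\le b_s(t)\le x$.

In both cases $k<i$. So at most $i$ attacks cause injurious stages. Each causes at most one by restoring, and fewer than $2^i$ by flipping. Hence there are at most $i2^i$ injurious stages, and we obtain (2) by starting a new chain after each. After the last injurious stage, $f_{e,s}(i)$ has a constant value $r$ on the $i$-stages, and the strings increase and have length at most $b(r)$. This gives (1).
\end{proof}

\begin{lemma}\label{lem_permit}
If $\beta$ lies on the true path and its c.e.\ set $W$ is noncomputable, then $\beta$ begins an attack after its last initialisation.
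\end{lemma}

\begin{proof}
Suppose not, and let $k$ be the final threshold of $\beta$. By Lemma~\ref{lem_injury}(1), there is a stage $s_0$ after the choice of $k$ such that (c) holds whenever $s_0<t<s$ and $\beta$ is accessible at both $t$ and $s$. Given $j\ge k$, find a stage $t>\max\{s_0,j\}$ at which $\beta$ is accessible and (a) holds. Then (b) fails at every later stage at which $\beta$ is accessible, so $W\rest j=W_t\rest j$. This computes $W$, a contradiction.
\end{proof}

So infinitely many nodes on the true path act after their last initialisation. If such a node acts for the last time at stage $s$, then by $(*)$, $A\rest s$ never changes after that stage. Hence $A=\lim_sA_s$ exists.

\begin{lemma}
The set $A$ is $A$-tame.
\end{lemma}

\begin{proof}
Suppose that $\Phi_e^A$ is total. Then $f_e(i)=\lim_sf_{e,s}(i)$ exists for every $i$ and is at least $\Phi_e^A(i)$. So the node $\alpha$ of length $e$ on the true path has true outcome $\infty$. The final string in Lemma~\ref{lem_injury} is $A\rest b(f_e(i))$. Since $i2^i+1\le2^{2(i+1)}$, Lemma~\ref{lem_chains} gives $\KM(A\rest b(f_e(i)))\le3i+O(1)$. Apply Lemma~\ref{lem_forms}.
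\end{proof}

\begin{lemma}
If $W$ is c.e.\ and noncomputable, then $A$ is not $W$-tame.
\end{lemma}

\begin{proof}
Let $m(j)$ be the least stage $s$ with $W_s\rest j=W\rest j$. This function is $W$-computable. Let $\beta$ be a node on the true path to which $W$ is assigned. Let $k$ be its final threshold, $(j,t)$ the parameters of its final attack, and $x$ its final follower. By (b), $t\le m(j)$. Since $x$ is never replaced, $\M(A\rest(x+1))\le2^{-j-1}$.

By running the construction, we can find $x$ from $k<t$ and the number of followers chosen in the attack. By Lemma~\ref{lem_attack}, $K(x+1)\le t+O(\log t)$, with a constant independent of $\beta$. So if $k$ is large enough then $x+1\le b(3t)\le b(3m(j))$, and therefore
\[ \KM(A\rest b(3m(j)))\ge j+1. \]
There are infinitely many such nodes $\beta$. Their thresholds are distinct and $j\ge k$, so this inequality holds for infinitely many $j$. By Lemma~\ref{lem_forms}, $A$ is not $W$-tame.
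\end{proof}

This completes the proof of Theorem~\ref{thm_join}.

\section{The threshold for $K$-triviality}\label{sec_threshold}

In this section we prove Theorem~\ref{thm_threshold}. Let $w_s$ be the sum of $2^{-|p|}$ over the programs $p$ which halt at stage $s$ exactly. This is a computable sequence of rationals. Let $\Omega_s=\sum_{t\le s}w_t$ and $\Omega=\lim_s\Omega_s$.

\begin{lemma}\label{lem_sum}
If $\sum_sw_s/\M(A\rest s)$ is finite, then $A$ is $K$-trivial.
\end{lemma}

\begin{proof}
Let $d$ be an integer greater than the sum, and let $S(\s)=\sum_{s\le|\s|}w_s/\M(\s\rest s)$. The set $G=\{\s:S(\s)<d\}$ is c.e.\ and closed under initial segments, and it contains every initial segment of $A$.

Let $H\subseteq G$ be finite and closed under initial segments. We claim that for every $\s\in H$,
\[ \sum_{\tau\in H,\ \tau\succeq\s}w_{|\tau|}\le w_{|\s|}+\M(\s)\,(d-S(\s)). \]
This is clear for the leaves of $H$. For a child $\s\conc i$ of $\s$, the right-hand side equals $\M(\s\conc i)(d-S(\s))$. So the inequality passes from the children of $\s$ to $\s$, because $\M$ is a semimeasure. At the root it gives $\sum_{\tau\in H}w_{|\tau|}\le d$. Hence $\sum_{\tau\in G}w_{|\tau|}\le d$.

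For each program $p$ which halts at a stage $s$ with output $n$, and each $\tau\in G$ of length $s$, request a description of $\tau\rest n$ of length $|p|$. The total weight of these requests is at most $d$. By the Kraft--Chaitin theorem, $K(A\rest n)\le K(n)+O(1)$.
\end{proof}

Now suppose that $\KM(A\rest n)\le\alpha K(n)+O(1)$, where we may assume that $0<\alpha<1$. If $\Omega-\Omega_{b(r)}>2^{-k}$, then $\Omega_s$ first reaches some multiple of $2^{-k}$ at a stage $s>b(r)$. This stage satisfies $r<K(s)\le k+2\log k+O(1)$. It follows that $\Omega-\Omega_{b(r)}=O(r^22^{-r})$ for $r\ge1$. Therefore
\[ \sum_{s>b(1)}\frac{w_s}{\M(A\rest s)}\le\sum_{r\ge1}\frac{\Omega-\Omega_{b(r)}}{\M(A\rest b(r+1))}=O\Bigl(\sum_{r\ge1}r^2\,2^{-(1-\alpha)r}\Bigr)<\infty, \]
and $A$ is $K$-trivial by Lemma~\ref{lem_sum}.

For completeness we give an example for $\alpha=1$. Call a halting program a \emph{record} if it halts later than every shorter halting program, and let $A$ be the set of halting stages of records. There are infinitely many records. Among the first $2^r+1$ elements of $A$, one is the halting stage of a record longer than $r$, and so it bounds the halting stages of all programs of length at most $r$. Hence $A\ge_T\emptyset'$.

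Given a large $n$, let $t$ be the greatest element of $A$ below $n$, and let $p$ be a record which halts at stage $t$. A shortest program for $n$ halts after stage $t$, so $|p|\le K(n)$. Every record which halts by stage $t$ has length at most $|p|$, and every halting program shorter than $p$ halts before stage $t$. So from $p$ we can compute $A\cap[0,t]$, and the characteristic sequence of this finite set extends $A\rest n$. Giving weight $2^{-|p|}$ to the sequence computed in this way from each halting program $p$, we obtain $\KM(A\rest n)\le K(n)+O(1)$. This completes the proof of Theorem~\ref{thm_threshold}.

\end{document}
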